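\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\gk}{\mathfrak k}
\newcommand{\gt}{\mathfrak t}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
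\newcommand{\gsp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\dir}{\mathfrak D}
\newcommand{\h}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bc}{\mathbf c}
\newcommand{\ii}{\mathbf i}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\bpar}{\bar\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\inpr}{\mathbin{\lrcorner}}

\begin{document}

\title{Geometric Dirac operators on almost contact manifolds\\ and on manifolds with arbitrary structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Consider an almost contact metric manifold $(M^{2n+1},\eta,g,J)$, $n\geq 1$. Thus $\eta$ is a $1$-form of length one, with dual vector field $\xi$, and $J$ is a skew-symmetric endomorphism of $TM$ with $J^2=-1+\eta\otimes\xi$. We write
\[
V=\ker\eta,\qquad V\otimes\bC=V^{1,0}\oplus V^{0,1},\qquad \omega(X,Y)=g(JX,Y),
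\]
and we denote by $\alpha^{p,q}$ the component in $\Lambda^{p,q}V^*$ of a form $\alpha$ on $M$. The {\em metric contact} manifolds are those for which $\omega=d\eta$. We do not impose this equation.

The canonical $spin^c$ structure of $M$ has spinor bundle $\bS_c=\Lambda^{0,*}V^*$. For a $(0,p)$-form $\psi$ put $\bpar_V\psi=(d\psi)^{0,p+1}$ and $L^V_\xi\psi=(L_\xi\psi)^{0,p}$. The {\em Hodge-Dolbeault operator} of $M$ is the symmetric operator
\[
\h\psi=-\frac{\ii}{2}(-1)^p\bigl(L^V_\xi-(L^V_\xi)^*\bigr)\psi+\sqrt2\,(\bpar_V+\bpar_V^*)\psi .
\]
In the metric contact case $L^V_\xi$ is skew-symmetric, and $\h$ is the operator introduced by Nicolaescu in \cite{Nic}.

We use the terminology of that paper. Let $\dir(\nabla,A)$ be the Dirac operator built from a metric connection $\nabla$ on $TM$ and a hermitian connection $A$ on the determinant line. One calls $\nabla$ {\em nice} when this operator is symmetric, {\em adapted to $\h$} when it equals $\h$ for some $A$, and a {\em contact connection} when $\nabla J=0$. Connections giving the same operator for the same $A$ are {\em Dirac equivalent}. An equivalence class is labelled by a pair
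\[
(\tau,\vf)=(\tr T,\gb T)\in\Omega^1(M)\oplus\Omega^3(M),
\]
the trace and the cyclic sum of the torsion $T$ of any of its members. We say that a contact connection is {\em quasi-$CR$} if $T(Z,W)^{1,0}=0$ for all $Z,W\in V^{1,0}$. When $V^{1,0}$ is integrable this is the condition $T(Z,W)=0$ which defines $CR$ connections.

The main theorem of \cite{Nic} provides, on a metric contact manifold, one contact connection adapted to $\h$ and one Dirac equivalent to the Levi-Civita connection. It also contains a uniqueness statement in the $CR$ case. Stadtm\"uller \cite{St} later described all the contact connections of a metric contact manifold, together with their Dirac operators. Both works build on Gauduchon's study \cite{Gau} of almost hermitian manifolds; see also \cite{Pet}. They lead to two questions.

\medskip

\noindent $\bullet$ {\it Which Dirac operators come from contact connections when the equation $\omega=d\eta$ is dropped?}

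\medskip

\noindent $\bullet$ {\it Replace $U(n)\subset SO(2n+1)$ by any closed group $G\subset SO(m)$. For which $G$ is there always a $G$-connection Dirac equivalent to the Levi-Civita connection? For which $G$ is a $G$-connection determined by its Dirac operator?}

\medskip

We answer both completely. For a real $3$-form $\vf$ set
\[
\vf^-=2\re\bigl(\vf^{3,0}+\eta\wedge(\xi\inpr\vf)^{2,0}\bigr),
\]
and define
\[
\nu=2\re\bigl(\ii(d\omega)^{3,0}+\eta\wedge(d\eta+\ii\,\xi\inpr d\omega)^{2,0}\bigr).
\]
Both $\nu$ and $\dv\xi$ vanish on metric contact manifolds.

\begin{thmA} Let $M^{2n+1}$ be any almost contact metric manifold.

\noindent {\rm (a)} The class $(\tau,\vf)$ contains a contact connection if and only if $\tau(\xi)=-\dv\xi$ and $\vf^-=\nu$. Such a connection is quasi-$CR$ if and only if $\vf^{2,1}=\ii(d\omega)^{2,1}$. In particular, a contact connection Dirac equivalent to the Levi-Civita connection exists if and only if $\dv\xi=0$ and $\nu=0$.

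\noindent {\rm (b)} A contact connection adapted to $\h$ exists if and only if $\dv\xi=0$. All such connections are nice and quasi-$CR$.

\noindent {\rm (c)} The contact connections in a class, if there are any, form an affine space over the sections of a vector bundle of rank $n(n-1)(n+2)$. Exactly one of them has torsion of least norm at every point. For the class adapted to $\h$ on a metric contact $CR$ manifold, this is the Webster connection.
\end{thmA}

By a {\em standard} $\so(3)$ in $\so(m)=\Lambda^2\bR^m$ we mean a subalgebra $\Lambda^2F$ with $\dim F=3$. A {\em standard} $\su(2)$ is a subalgebra $\Lambda^2_+F$, where $F\subset\bR^m$ is an oriented $4$-plane.

\begin{thmB} Let $G\subset SO(m)$, $m\ge 2$, be a closed subgroup with Lie algebra $\g$.

\noindent {\rm (a)} Every $G$-structure admits a $G$-connection Dirac equivalent to the Levi-Civita connection if and only if $\g$ is conjugate in $O(m)$ to one of
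\[
\begin{array}{c}
\so(m),\qquad \so(p)\oplus\so(q)\ \ (p,q\geq2,\ p+q=m),\\[1mm]
\gu(2)\subset\so(4),\qquad \gsp(2)\oplus\gsp(1)\subset\so(8),\qquad \spin(9)\subset\so(16),\\[1mm]
\so(3)\subset\so(5)\ \text{(irreducible)},\qquad \su(3)\subset\so(8)\ \text{(adjoint)}.
\end{array}
\]
For these groups every Dirac equivalence class contains a $G$-connection.

\noindent {\rm (b)} Each class contains at most one $G$-connection if and only if $\g$ contains no standard $\so(3)$ and no standard $\su(2)$.

\noindent {\rm (c)} Each class contains exactly one $G$-connection if and only if $\g$ is
\[
\so(2),\qquad \so(2)\oplus\so(2),\qquad \so(3),\qquad \su(3),\qquad \spin(9),
\]
acting as in {\rm (a)} in dimension $2$, $4$, $5$, $8$, $16$ respectively.
\end{thmB}

Parallel questions for connections with totally skew torsion were treated by Friedrich and Ivanov \cite{Fr,FI} and by Nagy \cite{Nagy}. The decompositions of $\Lambda^3$ under $SO(3)\subset SO(5)$ and $Spin(9)$ can be found in \cite{Fr}. We know of no earlier version of the classification in (a).

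Everything is governed by one linear map $\bR^m\otimes\g\to\Lambda^1\oplus\Lambda^3$. Its kernel is known in Lorentzian holonomy theory as the space of trace-free weak curvature tensors, and the algebraic fact behind Theorem B(b) could be extracted from the case-by-case results of Leistner \cite{Lei} and Galaev \cite{Gal}. We derive it instead from a Casimir formula, with no classification. The same formula yields a short direct proof of Leistner's theorem that weak Berger algebras are Berger algebras (see \ref{ss:24}). Finding such a proof is posed as a problem in the survey \cite{Gal2}.

\tableofcontents

\section{Geometric Dirac operators and structure groups}

\subsection{Dirac equivalence classes}\label{ss:11}

Let $E=\bR^m$, with orthonormal basis $(e_i)$. We identify vectors with covectors, and $a\in\so(E)$ with the $2$-form $\lan a\,\cdot,\cdot\ran$. Thus $av=v\inpr a$ and $(v\wedge w)y=\lan v,y\ran w-\lan w,y\ran v$. The monomials $e_{i_1}\wedge\dots\wedge e_{i_k}$, $i_1<\dots<i_k$, are orthonormal. Inner products are extended complex bilinearly.

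For $B\in E\otimes\so(E)$ we write $B(X;Y,Z)=\lan B_XY,Z\ran$ and
\[
\tr B=\sum_iB(e_i;e_i,\cdot),\qquad \gb B(X,Y,Z)=B(X;Y,Z)+B(Y;Z,X)+B(Z;X,Y).
\]
The map we will study is
\[
\kappa=(\tr,\gb):E\otimes\so(E)\to E\oplus\Lambda^3E,\qquad \kappa(v\otimes a)=(av,\,v\wedge a).
\]
It is onto, because for distinct $i,j,k$
\begin{equation}\label{eq:basis}
\kappa\bigl(e_j\otimes(e_j\wedge e_i)\bigr)=(e_i,0),\qquad \kappa\bigl(e_i\otimes(e_j\wedge e_k)\bigr)=(0,e_i\wedge e_j\wedge e_k).
\end{equation}
The Clifford multiplication $\bc$ satisfies $\bc(v)^2=-|v|^2$ and $\bc(v)\bc(a)=\bc(v\wedge a-av)$, whence
\begin{equation}\label{eq:cliff}
\sum_i\bc(e_i)\bc(B_{e_i})=\bc(\gb B-\tr B).
\end{equation}

Now let $(M^m,g)$ be an oriented Riemannian manifold with Levi-Civita connection $D$, and let $\nabla=D+B$ be a metric connection. We view its torsion as the tensor $T(X;Y,Z)=g(X,T(Y,Z))$. From $T(Y,Z)=B_YZ-B_ZY$ we get
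\begin{equation}\label{eq:TB}
T=\gb B-B,\qquad \tau:=\tr T=-\tr B,\qquad \vf:=\gb T=2\gb B .
\end{equation}
Taking the trace of $DX=\nabla X-BX$ gives
\begin{equation}\label{eq:div}
\dv X=\sum_i g(\nabla_{e_i}X,e_i)-\tau(X).
\end{equation}
The next fact is well known; compare \cite[\S1.1]{Nic}. It is local, so it also gives a meaning to Dirac equivalence on manifolds with no global $spin^c$ structure.

\begin{proposition}\label{prop:dirac} For every real $1$-form $\alpha$,
\begin{equation}\label{eq:dirac}
\dir(\nabla,A+\ii\alpha)=\dir(D,A)+\tfrac14\bc(\vf)+\tfrac12\bc(\tau+\ii\alpha).
\end{equation}
This operator determines $\tau$, $\vf$ and $\alpha$. It is symmetric if and only if $\tau=0$.
\end{proposition}

\begin{proof} The two spinor connections differ in the direction $X$ by $\frac12\bc(B_X)+\frac{\ii}{2}\alpha(X)$, so (\ref{eq:dirac}) follows from (\ref{eq:cliff}) and (\ref{eq:TB}). The map $\bc$ is injective on complex forms of odd degree. Indeed, for $m$ even it is injective on the whole Clifford algebra, and for $m$ odd its kernel is one of two complementary ideals exchanged by the parity automorphism. Finally, $\dir(D,A)$, $\bc(\vf)$ and $\bc(\ii\alpha)$ are symmetric, while $\bc(\tau)$ is skew.
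\end{proof}

In particular, $\nabla$ and $\nabla'$ are Dirac equivalent exactly when $\kappa(\nabla'-\nabla)=0$.

\subsection{Connections compatible with a $G$-structure}\label{ss:12}

For a subalgebra $\g\subset\so(E)$ let $\kappa_\g$ be the restriction of $\kappa$ to $E\otimes\g$, and set
\[
K(\g)=\ker\kappa_\g,\qquad I(\g)=\operatorname{im}\kappa_\g .
\]
A $G$-structure is a reduction of the oriented orthonormal frame bundle to $G$. A $G$-connection is a connection on $TM$ induced from this reduction. We use the same symbol for a $G$-module and for the associated vector bundle.

\begin{proposition}\label{prop:G} Fix a $G$-structure and a $G$-connection $\nabla^0$.

\noindent {\rm (i)} The class of a metric connection $\nabla$ contains a $G$-connection if and only if $\kappa(\nabla-\nabla^0)$ is a section of $I(\g)$.

\noindent {\rm (ii)} In that case the $G$-connections in the class form an affine space over $C^\infty(K(\g))$. Exactly one has torsion orthogonal to $K(\g)$, and it is the only one which minimizes $|T|$ at every point. We call it {\em minimal}.

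\noindent {\rm (iii)} If $\kappa_\g$ is not onto, then Euclidean space carries a $G$-structure with no $G$-connection Dirac equivalent to $D$.
\end{proposition}

\begin{proof} The $G$-connections are the $\nabla^0+B$ with $B\in C^\infty(E\otimes\g)$, and $\kappa_\g$ is a bundle map of constant rank. This gives (i) and the first claim of (ii). By (\ref{eq:TB}), adding a section $B$ of $K(\g)$ to a connection changes its torsion by $-B$. The rest of (ii) follows by orthogonal projection.

For (iii), pick $B\in E\otimes\so(E)$ with $\kappa(B)\notin I(\g)$. The frame field $x\mapsto\exp(-B_x)$ on $E$ defines a $G$-structure. The connection making this frame parallel is a $G$-connection, equal to $D+B$ at the origin. Now apply (i).
\end{proof}

\section{Dirac operators on manifolds with a $G$-structure}

\subsection{A Casimir formula}\label{ss:21}

Let $(a_k)$ be an orthonormal basis of $\g\subset\Lambda^2E$. We write $C_F$ for the action of the Casimir element $-\sum_ka_k^2$ on a $\g$-module $F$.

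\begin{lemma}\label{lem:cas} On $E\otimes\g$ we have
\[
\kappa_\g^*\kappa_\g=1+\sum_ka_k\otimes\ad a_k=1+\tfrac12\bigl(C_E\otimes1+1\otimes C_\g-C_{E\otimes\g}\bigr).
\]
\end{lemma}

\begin{proof} For $v,w\in E$ and $a,b\in\g$,
\[
\lan v\wedge a,w\wedge b\ran=\lan a,v\inpr(w\wedge b)\ran=\lan v,w\ran\lan a,b\ran-\lan aw,bv\ran .
\]
Adding $\lan av,bw\ran$ we obtain
\[
\lan\kappa(v\otimes a),\kappa(w\otimes b)\ran=\lan v,w\ran\lan a,b\ran+\lan[a,b]v,w\ran .
\]
Since $\g$ is a subalgebra, $[a,b]=\sum_k\lan[a_k,a],b\ran a_k$. This proves the first equality. The second is the expansion of $C_{E\otimes\g}=-\sum_k(a_k\otimes1+1\otimes\ad a_k)^2$.
\end{proof}

The sum in the lemma is, up to sign, the conformal weight operator used in Weitzenb\"ock formul{\ae} \cite{SW}. The way we exploit it, through the extremal eigenvalue of a Casimir operator, is in the spirit of Kostant \cite{Kos}.

Fix a maximal abelian subalgebra $\gt\subset\g$ and a system of positive roots, with half sum $\rho$. Decompose $E_\bC=\bigoplus E_i$ and $\g_\bC=\bigoplus\g_j$ into irreducible modules, with highest weight vectors $v_i$ and $z_j$. Each $\g_j$ is a simple ideal or a central line.

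\begin{theorem}\label{th:ker} The module $K(\g)_\bC$ is generated by those $v_i\otimes z_j$ which it contains. For each of them
\[
z_j=v_i\wedge w,\qquad \lan v_i,v_i\ran=\lan v_i,w\ran=0,
\]
for some $w\in E_\bC$; in particular $z_j$ has rank $2$. Moreover, $K(\g)\neq0$ if and only if $\g$ contains a standard $\so(3)$ or a standard $\su(2)$.
\end{theorem}

\begin{proof} By Lemma \ref{lem:cas}, $\kappa_\g^*\kappa_\g$ preserves each $E_i\otimes\g_j$. Let $\lambda,\theta$ be the weights of $v_i,z_j$, and put $c(\mu)=(\mu,\mu+2\rho)$. On an irreducible summand of $E_i\otimes\g_j$ with highest weight $\mu$, the operator is the scalar
\[
1+\tfrac12\bigl(c(\lambda)+c(\theta)-c(\mu)\bigr).
\]
The summand with $\mu=\lambda+\theta$ occurs once and is generated by $v_i\otimes z_j$. For any other summand, $\lambda+\theta-\mu$ is a nonempty sum of positive roots, so
\[
c(\lambda+\theta)-c(\mu)=(\lambda+\theta-\mu,\ \lambda+\theta+\mu+2\rho)>0 .
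\]
Thus $\mu=\lambda+\theta$ gives strictly the smallest eigenvalue. Since $\kappa_\g^*\kappa_\g\geq0$, no other eigenvalue can vanish. This proves the first assertion.

Suppose that $v\otimes z=v_i\otimes z_j$ lies in the kernel. From $v\wedge z=0$ we get $z=v\wedge w$, and we may assume $\lan\bar v,w\ran=0$. From $zv=0$ we get $\lan v,v\ran=\lan v,w\ran=0$. The image $\bC v+\bC w$ of $z$ is $\gt$-invariant, and so is $\bC v$. Hence $w$ is a weight vector too. Rescale so that $\lan v,\bar v\ran=\lan w,\bar w\ran=1$. Then
\[
[z,\bar z]=z\bar v\wedge\bar w+\bar v\wedge z\bar w=w\wedge\bar w+v\wedge\bar v,\qquad [z,\bar z]w=\lan w,w\ran\bar w-w .
\]
But $[z,\bar z]$ has weight zero, so it belongs to $\gt_\bC$ and has $w$ as an eigenvector. Therefore either $\bar w\in\bC w$ or $\lan w,w\ran=0$. In a suitable orthonormal basis of $E$, $z$ is accordingly a multiple of
\[
(e_1-\ii e_2)\wedge e_3\qquad\text{or}\qquad (e_1-\ii e_2)\wedge(e_3-\ii e_4).
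\]
The real and imaginary parts of this element lie in $\g$. They generate a standard $\so(3)$ in the first case and a standard $\su(2)$ in the second.

Conversely, if $\g$ contains such a subalgebra, then $\g_\bC$ contains an element $z$ of one of these two forms, and $\kappa\bigl((e_1-\ii e_2)\otimes z\bigr)=0$.
\end{proof}

\subsection{The unitary group}\label{ss:22}

Let $V=\bR^{2n}$ with its standard complex structure, so that $\gu(n)$ is the space $\Lambda^{1,1}_\bR$ of real $(1,1)$-forms. From now on $Z,W,Y$ denote elements of $V^{1,0}$, and $(\ve_k)$ is a unitary basis of $V^{1,0}$. An element $B\in V\otimes\gu(n)$ is the same thing as a complex trilinear form
\begin{equation}\label{eq:t}
t(Z,W,\bar Y)=B(Z;W,\bar Y).
\end{equation}
Write $\Lambda^+$ for the space of real forms in $\Lambda^{2,1}\oplus\Lambda^{1,2}$.

\begin{lemma}\label{lem:un} For $\gu(n)\subset\so(V)$ we have $I=V\oplus\Lambda^+$. For $\gu(n)\subset\so(\bR\xi\oplus V)$ we have $I=V\oplus\Lambda^+\oplus\eta\wedge\Lambda^{1,1}_\bR$. In both cases $K$ consists of the forms $t$ which are symmetric in $Z,W$ and satisfy $\sum_kt(\ve_k,\cdot,\bar\ve_k)=0$. Its real dimension is $n(n-1)(n+2)$.
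\end{lemma}

\begin{proof} For $B\in V\otimes\gu(n)$ we have $(\gb B)^{3,0}=0$ and
\[
\gb B(Z,W,\bar Y)=t(Z,W,\bar Y)-t(W,Z,\bar Y),\qquad \tr B(W)=-\sum_kt(\ve_k,W,\bar\ve_k).
\]
The part of $t$ skew in $Z,W$ thus corresponds bijectively to $\gb B\in\Lambda^+$. For a $(1,0)$-form $\alpha$, the symmetric tensor $\alpha(Z)\lan W,\bar Y\ran+\alpha(W)\lan Z,\bar Y\ran$ gives $(\tr B)^{1,0}=-(n+1)\alpha$. So the trace can be prescribed independently, and $K$ has complex dimension $\frac12n^2(n+1)-n$. In the second case there is the additional summand $\eta\otimes\gu(n)$, on which $\kappa(\eta\otimes\beta)=(0,\eta\wedge\beta)$.
\end{proof}

\subsection{The groups which realize every Dirac operator}\label{ss:23}

\begin{theorem}\label{th:onto} Let $m\geq2$. The map $\kappa_\g$ is onto if and only if $\g$ is conjugate to one of the algebras listed in Theorem B{\rm (a)}.
\end{theorem}

\begin{proof} We begin with two necessary conditions. Comparing dimensions, $m\dim\g\geq m+\binom m3$, that is,
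\begin{equation}\label{eq:dim}
\dim\g\geq1+\tfrac16(m-1)(m-2).
\end{equation}
Also, $\g$ cannot annihilate a spinor $\psi\neq0$. Otherwise (\ref{eq:cliff}) gives $\bc(\gb B-\tr B)\psi=0$ for all $B\in E\otimes\g$, and no pair $(\alpha,0)$ with $\alpha\ne0$ lies in $I(\g)$. This rules out
\begin{equation}\label{eq:spinor}
\su(2)\subset\so(4),\qquad \mathrm{Lie}(G_2)\subset\so(7),\qquad \spin(7)\subset\so(8).
\end{equation}

\noindent {\bf Step 1.} {\em For the listed algebras $\kappa_\g$ is onto.} For $\so(m)$ and $\so(p)\oplus\so(q)$ use (\ref{eq:basis}): among three basis vectors two lie in the same block, and each block has at least two basis vectors. For $\gu(2)$ use Lemma \ref{lem:un} and $\Lambda^{3,0}=0$.

For $\so(3)\subset\so(5)$, $\su(3)\subset\so(8)$ and $\spin(9)\subset\so(16)$, equality holds in (\ref{eq:dim}). The highest root vector has rank $4$ in all three cases. It is, respectively, a single Jordan block of size $5$, the operator $\ad$ of an elementary nilpotent $3\times 3$ matrix, and the operator which raises the four spin weights $\frac12(-1,-1,\pm1,\pm1)$ and kills the other weight spaces. By Theorem \ref{th:ker}, $\kappa_\g$ is injective, hence bijective.

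For $\gsp(2)\oplus\gsp(1)$ we have $E_\bC=\bC^4\otimes\bC^2$, and the highest root vector of $\gsp(1)$ has rank $4$. By Theorem \ref{th:ker}, $K(\g)_\bC$ is contained in the top summand $S^3\bC^4\otimes\bC^2$ of $E_\bC\otimes\gsp(2)_\bC$, which has dimension $40$. Hence $\dim I(\g)\geq 8\cdot13-40=64=8+\binom83$.

\medskip

In the remaining steps we assume that $\kappa_\g$ is onto.

\medskip

\noindent {\bf Step 2.} {\em $E$ is reducible.} Write $E=E'\oplus E''$ as an orthogonal sum of nonzero submodules, and $a=a'+a''$ for $a\in\g$. For $v\in E'$,
\[
\kappa(v\otimes a)=(a'v,\ v\wedge a'+v\wedge a'')\in E'\oplus\Lambda^3E'\oplus(E'\otimes\Lambda^2E'').
\]
This space and its analogue for $v\in E''$ are complementary in $E\oplus\Lambda^3E$, so $E'\otimes\g$ maps onto it. Looking at the last summand, we see that $\g$ projects onto $\so(E'')$. By symmetry it projects onto $\so(E')$, so $\gk=\g\cap\so(E')$ is an ideal of $\so(E')$.

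The preimage of $E'\oplus\Lambda^3E'$ in $E'\otimes\g$ is $E'\otimes\gk$. Hence $\kappa_\gk$ is onto for $\gk\subset\so(E')$. Thus $\gk\ne0$, and by (\ref{eq:spinor}) $\gk$ is not a simple factor of $\so(4)$. We conclude that $\dim E'\geq2$ and $\gk=\so(E')$. The same holds for $E''$, so $\g=\so(E')\oplus\so(E'')$.

\medskip

\noindent {\bf Step 3.} {\em $E$ is irreducible and $E_\bC$ is reducible.} Then $\g\subset\gu(n)$ with $m=2n$, and Lemma \ref{lem:un} forces $\Lambda^{3,0}=0$, so $n\leq2$. By irreducibility $\g$ is $\so(2)$, $\gu(2)$ or $\su(2)$. The last is excluded by (\ref{eq:spinor}).

\medskip

From now on $E_\bC$ is irreducible, so that $\g$ is semisimple. It suffices to identify $E_\bC$, since orthogonal representations with isomorphic complexifications are conjugate in $O(m)$.

\medskip

\noindent {\bf Step 4.} {\em $\g$ is not simple.} Then $\g_\bC=\g'\oplus\g''$ and $E_\bC=F'\otimes F''$, where $F',F''$ are faithful irreducible modules of dimensions $p\geq q\geq2$. The inner product is the product of invariant forms on the factors, both symmetric or both skew.

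If they are symmetric, then $q\geq3$ and $\dim\g\leq p(p-1)<\frac16(3p-1)(3p-2)$, contradicting (\ref{eq:dim}).

Suppose they are skew. If $p\geq6$, choose a basis $u_1,u_2,u_3$ of an isotropic subspace of $F'$ and $0\neq f\in F''$. The vectors $x_i=u_i\otimes f$ satisfy $\lan ax_i,x_j\ran=0$ for all $a\in\g$. So every form $v\wedge a$ vanishes on $(x_1,x_2,x_3)$, a contradiction. If $p=q=4$, then $\dim\g\leq20<36$, contradicting (\ref{eq:dim}). If $p=q=2$, then $\g=\so(4)$.

If $(p,q)=(4,2)$, then (\ref{eq:dim}) gives $5\leq\dim\g'\leq10$, and $\g'$ has rank at most $2$. Its type is $A_1\times A_1$, $A_2$ or $C_2$. Only the last has a faithful irreducible symplectic module of dimension $4$. Hence $\g=\gsp(2)\oplus\gsp(1)$.

\medskip

\noindent {\bf Step 5.} {\em $\g$ is simple.} Let $h$ be the Coxeter number, $H$ the sum of the positive coroots, $\lambda$ the highest weight of $E_\bC$, and $N=\lambda(H)$. An irreducible module is orthogonal if and only if it is self-dual and $N$ is even \cite[VIII, \S7.5]{Bou}. So $N\geq2$.

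Since $H$ is the semisimple element of a principal $\mathfrak{sl}_2$-triple, it has the eigenvalues $N$, $N-2$, $N-4$ on $E_\bC$, and therefore $3N-6$ on $\Lambda^3E_\bC$. Its largest eigenvalue on $(E\otimes\g)_\bC$ is $N+2(h-1)$. Surjectivity of $\kappa_\g$ gives
\[
N\leq h+2 .
\]
The table shows the values of the fundamental weights $\varpi_i$ on $H$ \cite[VI, Plates]{Bou}. The last column lists all nonzero self-dual $\lambda$ with $N$ even and $N\le h+2$.
\[
{\small
\begin{array}{l|l|c|l}
\text{type}&\varpi_i(H)&h+2&\lambda\\ \hline
A_r& i(r+1-i)& r+3& 2\varpi_1,\ 4\varpi_1\ (r=1);\ \ \varpi_2\ (r=3);\\
 &&& \varpi_1+\varpi_r\ (r=2,3)\\
B_r,\ r\ge2& i(2r+1-i),\ i<r;\ \ \frac{r(r+1)}2&2r+2&\varpi_1;\ \ 2\varpi_2\ (r=2);\ \ \varpi_r\ (r=3,4)\\
C_r,\ r\ge3& i(2r-i)&2r+2&\varpi_2\ (r=3)\\
D_r,\ r\ge4& i(2r-1-i),\ i\le r-2;\ \ \frac{r(r-1)}2&2r&\varpi_1;\ \ \varpi_3,\ \varpi_4\ (r=4)\\
G_2&6,\ 10&8&\varpi_1\\
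F_4,\ E_6&\geq16&14&\text{none}\\
E_7&\geq27&20&\text{none}\\
E_8&\geq58&32&\text{none}
\end{array}}
\]
The adjoint modules of $A_3$ and $B_2$ and the $14$-dimensional module of $C_3$ violate (\ref{eq:dim}), since $15<31$, $10<13$ and $21<27$. The spin module of $B_3$ and the module of $G_2$ appear in (\ref{eq:spinor}). The remaining entries give $\so(m)$, $\so(3)\subset\so(5)$, $\su(3)\subset\so(8)$ and $\spin(9)\subset\so(16)$.
\end{proof}

\begin{proof}[Proof of Theorem B] Part (a) follows from Theorem \ref{th:onto} and Proposition \ref{prop:G}(i),(iii). Part (b) follows from Theorem \ref{th:ker} and Proposition \ref{prop:G}(ii). The property in (c) means that $\kappa_\g$ is bijective. This happens exactly for the algebras in (a) which give equality in (\ref{eq:dim}), and these are the five stated.
\end{proof}

\subsection{Weak curvature tensors}\label{ss:24}

This subsection is not needed in the sequel. Let $\cP(\g)$ be the kernel of $\gb$ on $E\otimes\g$. Let $\cR(\g)$ be the space of algebraic curvature tensors with values in $\g$. By the usual pair symmetry argument, these are the skew bilinear maps $R:E\times E\to\g$ with $R(\cdot,y)\in\cP(\g)$ for all $y$ \cite[Lemma 1]{Gal}. One calls $\g$ a {\em weak Berger} algebra if it is spanned by the values of the elements of $\cP(\g)$, and a {\em Berger} algebra if the same holds for $\cR(\g)$.

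\begin{corollary}[Leistner \cite{Lei}, Galaev \cite{Gal}] For every $\g\subset\so(E)$, the space $\cP(\g)$ is spanned by the $R(\cdot,y)$ with $R\in\cR(\g)$, $y\in E$. In particular, a weak Berger algebra is a Berger algebra.
\end{corollary}

\begin{proof} The span in question is a submodule $\cP'$. Let $v\otimes z$, $z=v\wedge w$, be one of the generators in Theorem \ref{th:ker}. As $z\wedge z=0$, the tensor $R(x,y)=z(x,y)z$ lies in $\cR(\g)_\bC$. If $\lan v,y\ran=0$ and $\lan w,y\ran=1$, then $R(\cdot,y)=v\otimes z$. Hence $K(\g)\subset\cP'$.

Let $\pi:\Lambda^2E\to\g$ be the orthogonal projection and $\Gamma=(1+\frac12C_\g)^{-1}$. The adjoint of $\tr:E\otimes\g\to E$ is $\tr^*y=-\sum_ka_ky\otimes a_k$. Put $Q(y)=(1\otimes\Gamma)\tr^*y$, so that $Q(y)_x=\Gamma\pi(x\wedge y)$. The map $Q$ is equivariant and $C_E$ commutes with each $a_k$. Therefore
\[
C_{E\otimes\g}Q(y)=Q(C_Ey)=(C_E\otimes1)Q(y),
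\]
and Lemma \ref{lem:cas} gives $\kappa_\g^*\kappa_\g Q(y)=\tr^*y$. For $P\in\cP(\g)$ we have $\kappa_\g^*\kappa_\g P=\tr^*\tr P$. Consequently
\[
P-Q(\tr P)\in K(\g).
\]
Thus $Q$ maps the submodule $F=\tr\cP(\g)$ into $\cP(\g)$, and $\cP(\g)=K(\g)+Q(F)$. Denote by $x_F$ the orthogonal projection of $x$ to $F$. Since $\g$ preserves $F$,
\[
R(x,y):=\Gamma\pi(x_F\wedge y_F)=\Gamma\pi(x\wedge y_F)=Q(y_F)_x .
\]
So $R\in\cR(\g)$ and $Q(F)\subset\cP'$.
\end{proof}

The tensors $z\otimes z$ and $\pi(x\wedge y)$ already occur in \cite{Gal}. What Lemma \ref{lem:cas} replaces is the case-by-case elimination of the other summands of $E\otimes\g$.

\section{Dirac operators on almost contact manifolds}

\subsection{The torsion of a contact connection}\label{ss:31}

We return to an almost contact metric manifold, oriented by $dv_g=\frac1{n!}\eta\wedge\omega^n$. Note that $d(\omega^n)=n!\,(\dv\xi)\,dv_g$. A contact connection $\nabla$ preserves the unit section $\xi$ of $\ker J$, so the contact connections are the $U(n)$-connections. Because $\xi$, $\eta$ and $\omega$ are parallel, (\ref{eq:div}) and the formula for $d$ in terms of $\nabla$ give
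\begin{equation}\label{eq:par}
\tau(\xi)=-\dv\xi,\qquad d\eta=T(\xi;\cdot,\cdot),\qquad d\omega(X_1,X_2,X_3)=\sum_{\rm cyclic}\omega\bigl(T(X_1,X_2),X_3\bigr).
\end{equation}
Define $S:V^{1,0}\to V^{1,0}$ by $SZ=T(\xi,Z)^{1,0}$, and let $S^*$ be its hermitian adjoint. We have $\omega(\cdot,Z)=-\ii g(\cdot,Z)$, $\omega(\cdot,\bar Z)=\ii g(\cdot,\bar Z)$ and $\omega(\cdot,\xi)=0$. Substituting these in (\ref{eq:par}) and using $\vf=\gb T$, we find
\begin{align}
\vf(Z,W,Y)&=\ii\,d\omega(Z,W,Y),\label{eq:1}\\
\vf(\xi,Z,W)&=d\eta(Z,W)+\ii\,d\omega(\xi,Z,W),\label{eq:2}\\
\vf(Z,W,\bar Y)&=\ii\,d\omega(Z,W,\bar Y)+2T(\bar Y;Z,W),\label{eq:3}\\
\vf(\xi,Z,\bar W)&=d\eta(Z,\bar W)+g\bigl((S-S^*)Z,\bar W\bigr),\label{eq:4}\\
d\omega(\xi,Z,\bar W)&=\ii\,g\bigl((S+S^*)Z,\bar W\bigr).\label{eq:5}
\end{align}

\begin{proof}[Proof of Theorem A{\rm (a)}] By (\ref{eq:par}), (\ref{eq:1}) and (\ref{eq:2}), every contact connection satisfies $\tau(\xi)=-\dv\xi$ and $\vf^-=\nu$. Conversely, let $\nabla$ be a metric connection satisfying these two equations, and let $\nabla^0$ be any contact connection. Then $B=\nabla-\nabla^0$ has $\tr B(\xi)=0$ and $(\gb B)^-=0$. By Lemma \ref{lem:un} this says that $\kappa(B)$ is a section of $I(\gu(n))$, and Proposition \ref{prop:G}(i) applies. The quasi-$CR$ criterion is (\ref{eq:3}). The class of the Levi-Civita connection is $(0,0)$.
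\end{proof}

\subsection{The Hodge-Dolbeault operator}\label{ss:32}

Let $(\ve^k)$ be the coframe dual to a local unitary frame $(\ve_k)$. The Clifford multiplication on $\Lambda^{0,p}V^*$ is
\[
\bc(\eta)=-\ii(-1)^p,\qquad \bc(\bar\ve^k)=\sqrt2\,\bar\ve^k\wedge,\qquad \bc(\ve^k)=-\sqrt2\,\bar\ve_k\inpr .
\]
A contact connection $\nabla$ induces connections on $\Lambda^{0,*}V^*$ and on the determinant line $\Lambda^{0,n}V^*$. We call the second one $\det\nabla$. Since the $spin^c$ structure comes from the standard homomorphism $U(n)\to Spin^c(2n+1)$, the first one is the spinor connection of the pair $(\nabla,\det\nabla)$. Hence
\begin{equation}\label{eq:local}
\dir(\nabla,\det\nabla)=\bc(\eta)\nabla_\xi+\sqrt2\sum_k\bigl(\bar\ve^k\wedge\nabla_{\bar\ve_k}-\bar\ve_k\inpr\nabla_{\ve_k}\bigr).
\end{equation}
Introduce the $3$-form
\[
\vf_\h=\eta\wedge d\eta+2\re\Bigl(\ii(d\omega)^{3,0}+\ii(d\omega)^{2,1}+\ii\,\eta\wedge(\xi\inpr d\omega)^{2,0}\Bigr).
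\]
It satisfies $\vf_\h^-=\nu$. By Theorem A(a), the class $\bigl(-(\dv\xi)\eta,\ \vf_\h\bigr)$ always contains contact connections.

\begin{theorem}\label{th:H} If $\nabla$ is a contact connection in this class, then
\[
\h=\dir(\nabla,\det\nabla)+\tfrac12(\dv\xi)\bc(\eta)=\dir(D,\det\nabla)+\tfrac14\bc(\vf_\h).
\]
\end{theorem}

\begin{proof} By (\ref{eq:3}), $\nabla$ is quasi-$CR$, and by (\ref{eq:4}), $S=S^*$.

Both $\bpar_V$ and $\sum_k\bar\ve^k\wedge\nabla_{\bar\ve_k}$ are odd derivations of the algebra of $(0,*)$-forms, and they agree on functions. On a $(0,1)$-form $\alpha$ their difference is $(\bar Z,\bar W)\mapsto\alpha(T(\bar Z,\bar W))$, which vanishes by the quasi-$CR$ condition. So the two operators coincide, and
\[
\bpar_V^*\psi=-\sum_k(\nabla_{\ve_k}+\dv\ve_k)(\bar\ve_k\inpr\psi).
\]
Choose the frame to be $\nabla$-parallel at a given point. There $\dv\ve_k=-\tau(\ve_k)=0$ by (\ref{eq:div}). We obtain the frame-independent identity $\bpar_V^*=-\sum_k\bar\ve_k\inpr\nabla_{\ve_k}$.

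Next, $L^V_\xi$ and $\nabla_\xi$ are even derivations which agree on functions. Since $[\xi,\bar Z]=\nabla_\xi\bar Z-T(\xi,\bar Z)$,
\[
(L^V_\xi\alpha-\nabla_\xi\alpha)(\bar Z)=\alpha\bigl(\overline{SZ}\bigr).
\]
Thus $L^V_\xi-\nabla_\xi$ is the derivation induced by a hermitian endomorphism, and is itself hermitian. As $\nabla_\xi^*=-\nabla_\xi-\dv\xi$, we get
\[
\tfrac12\bigl(L^V_\xi-(L^V_\xi)^*\bigr)=\nabla_\xi+\tfrac12\dv\xi .
\]
Comparison with (\ref{eq:local}) gives the first equality. The second is (\ref{eq:dirac}).
\end{proof}

When $d\omega=0$ we have $\dv\xi=0$, and (\ref{eq:5}) gives $S=0$ for this connection. Then $L^V_\xi=\nabla_\xi$ is skew-symmetric and $\vf_\h=\eta\wedge d\eta$, as in \cite{Nic}.

\begin{proof}[Proof of Theorem A{\rm (b)}] By Theorem \ref{th:H} and Proposition \ref{prop:dirac}, the metric connections adapted to $\h$ are exactly those in the class $(0,\vf_\h)$. They are nice. By Theorem A(a), this class contains contact connections if and only if $\dv\xi=0$, and these are quasi-$CR$.
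\end{proof}

\begin{ex} In dimension $3$ we have $\nu=0$. Both existence problems are then solvable precisely when the flow of $\xi$ preserves the volume. On the warped product $\bR\times\bC^n$ with $g=dt^2+e^{2t}|dz|^2$ and $\eta=dt$, we have $\dv\xi=2n$, and no contact connection is nice.

For $n\geq2$ the two problems differ. On $\bR\times\bC^n$ take $\eta=dt+\re(z_1dz_2)$ and $g=\eta^2+|dz|^2$, and lift the complex structure of $\bC^n$ to $\ker\eta$. Then $d\omega=0$ and $\nu=\eta\wedge d\eta\ne0$. So $\h$ comes from a contact connection, while the Riemannian Dirac operator does not.
\end{ex}

\subsection{Uniqueness results}\label{ss:33}

The first two statements of Theorem A(c) are Proposition \ref{prop:G}(ii) and Lemma \ref{lem:un}. It remains to identify the minimal connections in the metric contact case. Recall that on a metric contact $CR$ manifold, the Webster connection is the unique contact connection such that $T=d\eta\otimes\xi$ on $V\times V$ and $T(\xi,\cdot)$ anticommutes with $J$ \cite[Prop.~3.1]{Tanno}.

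\begin{proposition}\label{prop:min} Let $M$ be a metric contact manifold, not necessarily $CR$. The classes containing nice quasi-$CR$ connections are the $(0,\eta\wedge\beta)$, with $\beta$ a real $(1,1)$-form. In each of them, the minimal connection is the only contact connection satisfying
\begin{equation}\label{eq:min}
T(Z,\bar W)=d\eta(Z,\bar W)\,\xi,\qquad Z,W\in V^{1,0}.
\end{equation}
It equals $\nabla^w+\frac12\eta\otimes(\beta-d\eta)$, where $\nabla^w$ is the minimal connection adapted to $\h$. If $M$ is $CR$, then $\nabla^w$ is the Webster connection.
\end{proposition}

\begin{proof} The first claim is Theorem A(a) with $d\omega=0$ and $\nu=0$. Take a contact connection in such a class. The orthogonal projection of its torsion to $V\otimes\gu(n)$ corresponds under (\ref{eq:t}) to $t(Z,W,\bar Y)=T(Z;W,\bar Y)$. We have $T(\bar Y;Z,W)=0$ and $T(\xi;\xi,\cdot)=\xi\inpr d\eta=0$. Therefore $\vf^{2,1}=0$ says that $t$ is symmetric in $Z,W$, and $\tau=0$ implies that it is trace-free.

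By Lemma \ref{lem:un}, $t$ is thus the projection of $T$ to $K(\gu(n))$. The connection is minimal if and only if $t=0$, which by (\ref{eq:par}) is (\ref{eq:min}). Adding $\frac12\eta\otimes(\beta-d\eta)$ to $\nabla^w$ changes $\vf$ from $\eta\wedge d\eta$ to $\eta\wedge\beta$, and changes neither $\tau$ nor $t$.

For $\nabla^w$ we know that $S=0$, so $T(\xi,\cdot)$ maps $V^{1,0}$ to $V^{0,1}$ and anticommutes with $J$. If $M$ is $CR$, then $T(Z,W)=0$. Together with (\ref{eq:min}), this gives $T=d\eta\otimes\xi$ on $V\times V$.
\end{proof}

This completes the proof of Theorem A.

\begin{remark} Part (b) of the main theorem in the arXiv version of \cite{Nic} asserts that a class contains at most one nice $CR$ connection. If $CR$ means only $T(Z,W)=0$, this holds for $n=1$ but fails for every $n\geq2$. Indeed, by (\ref{eq:3}) that condition depends only on the class, while $K(\gu(n))\neq0$. The same freedom is visible in the parametrization of \cite{St}.

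The proof in \cite{Nic} uses the stronger condition $T(V,V)\subset\bR\xi$, and with that reading the assertion is correct. It is then a special case of Theorem A(c), because a contact connection with $T(V,V)\subset\bR\xi$ has torsion orthogonal to $K(\gu(n))$.
\end{remark}

\end{document}
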